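\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\xrightarrow{#1}}

\begin{document}

\title{One-Counter Energy Games: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a one-counter energy game, two players move through the configuration
graph of a one-counter automaton, and one of them must keep a single
accumulated resource non-negative. Abdulla, Atig, Hofman, Mayr, Narayan Kumar
and Totzke proved that the winning sets are semilinear and that the winner
from a given configuration is decidable. Their proof reduces the question,
in two stages, to the semilinearity of simulation on one-counter nets, which
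rests on the Belt Theorem.

We give a short direct proof. It consists of a lemma on replaying a strategy
at a higher counter value, used twice, and one game on a finite graph.

No result about simulation is assumed. The semilinearity of simulation between
a one-counter automaton and a one-counter net follows as a corollary.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Energy games model a system that has to run forever on a resource which is
consumed and replenished along the way. Two players move a token through a
graph, and each move adds an integer to the current \emph{energy}.
Player~$0$ wins once the energy is negative, and Player~$1$ wins if this never
happens. We study graphs generated by a finite control and one counter with
zero tests. The energy is one-dimensional throughout.

{\bf Previous work on finite game graphs.}
On a finite graph, energy games are closely tied to mean-payoff games
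\cite{BFLMS08}. Both can be analyzed by stopping the play at its first cycle.
This method is due to Ehrenfeucht and Mycielski \cite{EM79}, and Aminof and
Rubin \cite{AR14} give a general account of it.

{\bf Previous work on infinite game graphs.}
The main theorem of Abdulla et al.\ \cite[Theorem~5]{AAHMNT14} says that
one-counter energy games have semilinear winning sets and a decidable fixed
initial credit problem. They also show that a second energy dimension, or a
stack in place of the counter, leads to undecidability.

Their proof, the only one we know of, has four parts. The game is translated
into a simulation game between a one-counter automaton and a one-counter net.
The positions where no credit suffices are shown to be ultimately periodic.
This pattern and some boundary values are then built into two new nets, with
gadgets that force the players to emulate the old game. Finally, the
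semilinearity of simulation between two nets is cited from \cite{HLMT13}.

The last part is a substantial theorem. Its core is the \emph{Belt Theorem},
by which the border between the winning regions stays close to a line of
rational or infinite slope. A further argument gives periodicity near these
lines \cite{AC98,JKM00}. The Belt Theorem follows from work of Abdulla and
\v{C}er\={a}ns \cite{AC98}, and was proved geometrically by Jan\v{c}ar, Moller
and Sawa \cite{JMS99}. Hofman, Lasota, Mayr and Totzke \cite{HLMT13,HLMT16}
derive it from a \emph{slope game}, which is played in phases with decreasing
slopes. Jan\v{c}ar, Osi\v{c}ka and Sawa \cite{JOS23} simplified the geometric
proof by moving vectors along the border. All these proofs concern nets, where
simulation is monotone in both counters, so each of them would replace only
the last of the four parts.

{\bf Our contribution.}
We prove the full theorem directly on the energy game. The only outside result
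we use is the decidability of Presburger arithmetic, and only for the decision
procedure. Two things make the proof short.

First, we define the slopes by an extremal property of the minimal credit, and
consider a counterexample of least slope (Lemma~\ref{lem:slope}). Minimality
disposes of all smaller slopes at once. One ordinary first-cycle game then does
the work of the Belt Theorem, without phases, plane geometry or monotonicity
in the counter.

Second, both periodicity arguments are instances of one inequality
(Lemma~\ref{lem:shift}). As neither lemma is affected by zero tests, the two
reductions and their gadgets are not needed.

Several ideas are inherited. Treating the hopeless positions first, replaying
strategies at a shifted counter value, and deciding the game by two
semi-decision procedures all occur in \cite{AAHMNT14}. The plan of finding
lines first and periods afterwards is that of \cite{AC98,JKM00}. The closest
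precursor of Lemma~\ref{lem:slope} is the slope game of \cite{HLMT13}, which
develops \cite{AC98}. From it we take the comparison of simple cycles with a
slope, and the observation that the outcome can change only at the slope of
such a cycle.

\section{Preliminaries}\label{sec:preliminaries}

We write $\N=\{0,1,2,\dots\}$. A subset of $\Z^2$ is \emph{semilinear} if it is
a finite union of sets $u_0+\N u_1+\dots+\N u_r$ with $u_i\in\Z^2$. For a
finite set $Q$, a subset of $Q\times\Z^2$ is semilinear if its section at each
$q\in Q$ is. \emph{Presburger arithmetic} is the first-order theory of
$(\Z,+,<)$. It is decidable \cite{Pre29}.

\begin{definition}\label{def:game}
A \emph{one-counter energy game} has a finite set $Q=Q_0\uplus Q_1$ of
control-states and two sets of transitions
\begin{align*}
\delta&\subseteq Q\times\{-1,0,1\}\times Q\times\{-1,0,1\},\\
\delta_0&\subseteq Q\times\{0,1\}\times Q\times\{-1,0,1\}.
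\end{align*}
A \emph{position} is a pair $(q,m)\in Q\times\N$. It has \emph{level} $m$ and
belongs to Player~$i$ if $q\in Q_i$. There is a \emph{move}
$(q,m)\step{c}(q',m+d)$ if $(q,d,q',c)\in\delta$ and $m+d\ge0$, or if
$(q,d,q',c)\in\delta_0$ and $m=0$.

A \emph{configuration} $(v,e)$ consists of a position $v$ and an energy
$e\in\Z$. The owner of $v$ picks a move $v\step{c}v'$, which leads to
$(v',e+c)$. Player~$0$ (she) wins as soon as the energy is negative. If that
never happens, Player~$1$ (he) wins.
\end{definition}

As in \cite{AAHMNT14}, every position is assumed to have a move. Note that the
same transitions are available at all positive levels.

\begin{definition}\label{def:credit}
The \emph{minimal credit} $W(v)$ is the least $e\in\N$ such that Player~$1$ has
a winning strategy from $(v,e)$, or $\infty$ if there is no such $e$. The
position $v$ is \emph{live} if $W(v)<\infty$. A move $v\step{c}v'$ from a live
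position is \emph{affordable} if $W(v')\le W(v)+c$.
\end{definition}

Extra energy cannot hurt Player~$1$, so he wins from $(v,e)$ iff $e\ge W(v)$.
Looking at the first move from $(v,W(v))$ shows the following.
\begin{quote}
\emph{At a live position of Player~$0$ every move is affordable. At a live
position of Player~$1$ some move is affordable.}
\end{quote}
An affordable move leads to a live position and does not decrease $e-W(v)$.
We use these facts without further mention.

{\bf\noindent Problems about energy games.}
Given a game and a configuration $(v,e)$, the \emph{fixed initial credit
problem} asks whether $e\ge W(v)$. Given a game and a position $v$, the
\emph{unknown initial credit problem} asks whether $v$ is live.

{\bf\noindent Outline of the proof.}
Section~\ref{sec:cycles} recalls the first-cycle argument.
Section~\ref{sec:main} then determines the shape of $W$ in three steps.
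\begin{enumerate}
\item Above some level, the live positions form finitely many residue classes.
\item On each class, $W$ is a linear function of the level plus a bounded
offset.
\item The offsets are ultimately periodic.
\end{enumerate}
Section~\ref{sec:simulation} draws the consequence for simulation.

\section{Cycle Games}\label{sec:cycles}

Let $H$ be a directed graph with $n$ nodes, where loops and parallel edges are
allowed. A path in $H$ can be decomposed while it is traversed. We append its
edges one by one to a \emph{stem}, and whenever an edge closes a cycle on the
stem, we cut that cycle off. In this way every finite path splits into
\emph{its cycles}, each with at most $n$ edges, and a stem with fewer than $n$
edges. An infinite path has infinitely many cycles.

\begin{lemma}[cf.\ \cite{EM79,AR14}]\label{lem:cycles}
Suppose that the edges of $H$ have rational weights, and that every node
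belongs to one of the players and has an outgoing edge. Let $L$ be a set of
nodes, and consider plays that start in a node $s\notin L$ and stop on entering
$L$. One of the following holds.
\begin{enumerate}
\item Player~$1$ can ensure that all cycles of the play have non-negative
weight.
\item Player~$0$ can ensure that the play avoids $L$ and that all its cycles
have negative weight.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the game that ends as soon as the play enters $L$ or closes a cycle,
and that Player~$0$ wins iff it ends with a negative cycle. Its game tree is
finite, so one player has a winning strategy $\sigma$. In the long game, let
this player apply $\sigma$ to the current stem. Cutting off a cycle leaves a
prefix of the previous stem, so the stem always conforms to $\sigma$. Hence
every cycle, and any entry into $L$, ends a play of the short game that this
player wins.
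\end{proof}

\section{The main decidability result}\label{sec:main}

Fix a one-counter energy game. Everything follows from a description of its
minimal credit.

\begin{theorem}\label{thm:periodic}
There are $b\in\N$ and $k\ge1$ such that, for all $q\in Q$ and $m\ge b$, the
sequence $(W(q,m+ik))_{i\in\N}$ is either constantly $\infty$ or an arithmetic
progression in $\N$.
\end{theorem}

We first deduce the theorem of Abdulla et al.

\begin{theorem}\label{thm:main}
In a one-counter energy game with one-dimensional energy, both players have
semilinear winning sets. The fixed initial credit problem for these games is
decidable.
\end{theorem}
\begin{proof}
Fix $q\in Q$. By Theorem~\ref{thm:periodic}, the set
$\{(m,e)\mid e\ge W(q,m)\}$ is the union of the sets
\[
(m,W(q,m))+\N u_m+\N(0,1)
\]
over the live positions $(q,m)$ with $m<b+k$. Here $u_m=(0,0)$ if $m<b$, and
$u_m=(k,W(q,m+k)-W(q,m))$ otherwise. The complement is described in the same
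way, going downwards from $W(q,m)-1$ and allowing every energy where
$W=\infty$. So both sets are semilinear.

Call a set $S$ of configurations with non-negative energy an \emph{invariant}
if its members owned by Player~$0$ have all their successors in $S$, and those
owned by Player~$1$ have some successor in $S$. Player~$1$ wins from every
member of an invariant, and his winning set is an invariant. So he wins from
$(v,e)$ iff some semilinear invariant contains $(v,e)$. For a given semilinear
set, this condition is a sentence of Presburger arithmetic.

Branching is finite, so the configurations from which Player~$1$ can survive
$j$ moves for every $j$ also form an invariant. Thus, if he does not win from
$(v,e)$, then Player~$0$ can force a win within $j$ moves for some $j$. In
particular, her winning set is the complement of his. To find the winner,
search in parallel for such a $j$ and for a semilinear invariant containing
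$(v,e)$.
\end{proof}

It remains to prove Theorem~\ref{thm:periodic}. The first and the third step
rely on the next lemma, in which $g$ bounds the extra credit needed to start
$k$ levels higher.

\begin{lemma}[Shifting]\label{lem:shift}
Let $a,k\in\N$, and let $g$ map the live positions of level $\ge a$ to $\N$.
Suppose that $g$ does not increase along affordable moves from levels $>a$. If
\begin{equation}\label{eq:shift}
W(q,m+k)\le W(q,m)+g(q,m)
\end{equation}
holds for all live $(q,m)$ with $m=a$, then it holds for all live $(q,m)$ with
$m\ge a$.
\end{lemma}
\begin{proof}
Start at $(q,m+k)$ with energy $W(q,m)+g(q,m)$. Player~$1$ keeps track of the
position $v$ that lies $k$ levels below the real one. While $v$ is above level
$a$, the two positions offer the same transitions, and he picks one that is
affordable at $v$. The choices of Player~$0$ are affordable at $v$ too. So $v$
stays live, and the energy satisfies $e\ge W(v)+g(v)\ge0$ throughout. If $v$
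never reaches level $a$, he wins. If it does, then the real configuration is
winning for him by \eqref{eq:shift} at level $a$.
\end{proof}

\subsection{Live positions}

\begin{lemma}\label{lem:live}
There are $l,B\in\N$ and $K\ge1$ such that, for all $q\in Q$ and $m\ge l$,
\begin{enumerate}
\item $(q,m)$ is live iff $(q,m+K)$ is live, and
\item $W(q,m+K)\le W(q,m)+B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose two levels $a<a+K$ at which the same control-states are live, and let
$B$ bound the finite values of $W$ at level $a+K$. Lemma~\ref{lem:shift}, with
$k=K$ and the constant function $g=B$, gives the second claim for all $m\ge a$.
So each of the finitely many sequences $(q,m+iK)_{i\in\N}$ with $a\le m<a+K$ is
either never live or live from some point on. Take $l\ge a$ beyond all these
points.
\end{proof}

A \emph{class} is a set
\[
[q,r]=\{(q,m)\mid m\ge l,\ m\equiv r \pmod K\}
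\]
that consists of live positions. The classes partition the live positions of
level $\ge l$. Let $n$ be their number.

The classes are the nodes of a finite graph $H$, where $[q,r]$ belongs to the
owner of $q$. Each transition $(q,d,q',c)\in\delta$ gives an edge from $[q,r]$
to $[q',r+d]$, with \emph{effect} $(d,c)$, whenever both sets are classes. From
a live position above level $l$, every edge leaving its class can be taken as a
move, and every affordable move follows such an edge. In particular, every node
of $H$ has an outgoing edge. Moreover, until level $l$ is reached, Player~$1$
can use any strategy for $H$ in the energy game. Player~$0$ can do the same,
provided that Player~$1$ makes only affordable moves.

\subsection{Slopes}

Let $\eps=1/n!$. For $\lambda\ge0$ put $W_\lambda(q,m)=W(q,m)-\lambda m$.

\begin{definition}\label{def:slope}
The \emph{slope} of a class is the largest $\lambda\in\{0,\eps,2\eps,\dots\}$
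such that $W_\lambda$ is bounded from below on that class.
\end{definition}

The slope exists because $\lambda=0$ qualifies and, by Lemma~\ref{lem:live}, no
$\lambda>B/K$ does.

\begin{lemma}\label{lem:slope}
On a class of slope $\lambda$, the function $W_\lambda$ is also bounded from
above.
\end{lemma}
\begin{proof}
Otherwise, let $s$ be a counterexample with the least slope $\lambda$. Let $L$
be the set of classes on which $W_\lambda$ is bounded from above, so that
$s\notin L$. A class of slope $\lambda'<\lambda$ satisfies the lemma, and lies
in $L$ because $W_\lambda\le W_{\lambda'}$. So the classes outside $L$ have
slope at least $\lambda$, and
\begin{equation}\label{eq:below}
W_\lambda\text{ is bounded from below on the classes outside }L.
\end{equation}

The \emph{$\lambda$-excess} of a configuration with level $m$ and energy $e$ is
$e-\lambda m$. Put $\mu=\lambda+\eps$ and $D=n(\lambda+2)$. The edges of a stem
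change the $\lambda$-excess, and likewise the $\mu$-excess, by at most $D$ in
total. Give each edge of $H$ with effect $(d,c)$ the weight $c-\lambda d$,
which is the change of $\lambda$-excess along it, and apply
Lemma~\ref{lem:cycles}.

\emph{Case 1: Player~$1$ can keep all cycles non-negative.}
Let $C\ge0$ be an upper bound for $W_\lambda$ on the classes in $L$ and on the
finitely many live positions of level $l$. Start anywhere in $s$ with
$\lambda$-excess at least $C+D$. Player~$1$ follows his strategy until the play
enters $L$ or reaches level $l$. Up to and including that moment the
$\lambda$-excess is at least $C$, so the energy is non-negative. If the moment
never comes, he wins. If it comes, the configuration is winning for him by the
choice of $C$. Rounding the initial energy up to an integer, we get
$W_\lambda\le C+D+1$ on $s$. This contradicts $s\notin L$.

\emph{Case 2: Player~$0$ can avoid $L$ and keep all cycles negative.}
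Start at any $v\in s$ with energy $W(v)$. Let Player~$0$ follow her strategy,
and let Player~$1$ make affordable moves, until level $l$ is reached. The
energy never falls below the minimal credit of the current position, so the
$\lambda$-excess is bounded from below by \eqref{eq:below}. All weights are
multiples of $\eps$, so every cycle lowers the $\lambda$-excess by at least
$\eps$. Hence the play is finite. It ends at level $l$ with non-negative
energy, and so with $\mu$-excess at least $-\mu l$.

Let $(d,c)$ be the total effect of one of its cycles. Then $|d|\le n$ and
$c-\lambda d<0$. This implies $c-\mu d\le0$. Indeed, otherwise $d\ne0$, and
$c/d$ would be a multiple of $\eps$ strictly between the consecutive multiples
$\lambda$ and $\mu$. So no cycle raises the $\mu$-excess, and the whole play
raises it by at most $D$. Its initial value was $W_\mu(v)$, and therefore
\[
W_\mu(v)\ge-\mu l-D\qquad\text{for all }v\in s.
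\]
Thus $s$ has slope at least $\mu>\lambda$, a contradiction.
\end{proof}

\subsection{Offsets}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
For a live position $(q,m)$ with $m\ge l$, let $\lambda(q,m)$ be the slope of
its class, and write
\[
W(q,m)=\lambda(q,m)\cdot m+h(q,m).
\]
The \emph{offset} $h$ is bounded, by Definition~\ref{def:slope} and
Lemma~\ref{lem:slope}. Its values are multiples of $\eps$, so there are only
finitely many of them.

A move from level $m$ into a class of larger slope raises $W$ by at least
$\eps m-O(1)$, whereas an affordable move raises $W$ by at most $1$. So above
some level, slopes do not increase along affordable moves. By the pigeonhole
principle there are two levels $a<a+k$ above that one and above $l$, both
divisible by $K\cdot n!$, such that $h(q,a)=h(q,a+k)$ for all live $(q,a)$.

The function $g(q,m)=k\cdot\lambda(q,m)$ takes values in $\N$. Since $(q,m)$
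and $(q,m+k)$ lie in the same class, inequality \eqref{eq:shift} for this $g$
reads
\[
h(q,m+k)\le h(q,m).
\]
It holds at level $a$, and so by Lemma~\ref{lem:shift} at all live positions of
level $\ge a$. Hence each of the finitely many sequences $(h(q,m+ik))_{i\in\N}$,
with $(q,m)$ live and $a\le m<a+k$, is non-increasing and thus eventually
constant. It follows that, from some level $b\ge a$ on, all live positions
satisfy
\[
W(q,m+ik)=W(q,m)+ik\cdot\lambda(q,m)\qquad(i\in\N).
\]
For the other positions of level $\ge b$, the sequence is constantly $\infty$
by Lemma~\ref{lem:live}.
\end{proof}

\section{From Energy Games to Simulation Games}\label{sec:simulation}

The results on simulation from which Abdulla et al.\ obtain
Theorem~\ref{thm:main}, namely \cite[Theorems~3 and~4]{AAHMNT14}, now follow
from it. The translation is theirs \cite[Lemma~2]{AAHMNT14}, and we include it
for completeness.

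\begin{definition}\label{def:simulation}
A \emph{one-counter automaton} has finitely many control-states and two finite
sets $\delta,\delta_0$ of transitions $(p,a,d,q)$, where $a$ is an action label
and $d$ is a counter effect. They induce steps $(p,m)\step{a}(q,m+d)$ under the
conditions on $m$ and $d$ of Definition~\ref{def:game}. It is a
\emph{one-counter net} if $\delta_0=\emptyset$.

A relation $R$ between the configurations of two such automata is a
\emph{simulation} if, whenever $x\mathrel{R}x'$ and $x\step{a}y$, there is a
step $x'\step{a}y'$ with $y\mathrel{R}y'$. We write $\preceq$ for the largest
simulation.
\end{definition}

\begin{corollary}\label{cor:simulation}
The relation $\preceq$ between a one-counter automaton $A$ and a one-counter
net $A'$ is semilinear and decidable.
\end{corollary}
\begin{proof}
Let the counter of $A$ be the counter of a game, and let that of $A'$ be its
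energy. In control-state $(p,p')$, Player~$0$ picks an enabled transition
$(p,a,d,q)$ of $A$, adds $d$ to the counter and goes to $(q,p',a)$. There
Player~$1$ picks a transition $(p',a,d',q')$ of $A'$, adds $d'$ to the energy
and goes to $(q,q')$. To exclude dead ends, every control-state also gets a
loop that keeps the counter fixed. Its effect on the energy is $0$ for
Player~$0$ and $-1$ for Player~$1$.

If $(p,m)\preceq(p',m')$, then Player~$1$ wins from control-state $(p,p')$ with
level $m$ and energy $m'$, by always answering within $\preceq$. Conversely,
the pairs from which he wins form a simulation. After any step of $A$ he must
eventually answer with a transition of $A'$, and he may as well do so at once,
since his loop only wastes energy. A winning answer keeps the energy
non-negative, so it is a step of $A'$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

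Semilinearity and decidability for one-counter energy games follow from a
shifting inequality and a first-cycle game. The semilinearity of simulation on
one-counter nets, on which the earlier proof depends, is a special case of
Corollary~\ref{cor:simulation}. For nets, \cite{HLMT16,JOS23} also give a
polynomial-space algorithm, which we do not recover.

Like the proof in \cite{AAHMNT14}, ours shows that a semilinear description of
the winning sets exists without computing one. The choice of $l$ and $K$ in
Lemma~\ref{lem:live} depends on which positions are live. Deciding this is the
unknown initial credit problem, which was left open in \cite{AAHMNT14} and is
not settled here.

\begin{thebibliography}{99}

\bibitem{AAHMNT14}
P.~A. Abdulla, M.~F. Atig, P.~Hofman, R.~Mayr, K.~Narayan Kumar, and P.~Totzke,
``Infinite-state energy games,'' in \emph{Proc. CSL-LICS}, 2014.
Full version: arXiv:1405.0628.

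\bibitem{AC98}
P.~A. Abdulla and K.~\v{C}er\={a}ns,
``Simulation is decidable for one-counter nets,'' in \emph{Proc. CONCUR}, 1998,
pp.~253--268.

\bibitem{AR14}
B.~Aminof and S.~Rubin,
``First cycle games,'' in \emph{Proc. Strategic Reasoning}, EPTCS, 2014.
arXiv:1404.0843.

\bibitem{BFLMS08}
P.~Bouyer, U.~Fahrenberg, K.~G. Larsen, N.~Markey, and J.~Srba,
``Infinite runs in weighted timed automata with energy constraints,''
in \emph{Proc. FORMATS}, 2008.

\bibitem{EM79}
A.~Ehrenfeucht and J.~Mycielski,
``Positional strategies for mean payoff games,''
\emph{Int. J. Game Theory}, vol.~8, pp.~109--113, 1979.

\bibitem{HLMT13}
P.~Hofman, S.~Lasota, R.~Mayr, and P.~Totzke,
``Simulation over one-counter nets is PSPACE-complete,''
in \emph{Proc. FSTTCS}, 2013. arXiv:1310.6303.

\bibitem{HLMT16}
P.~Hofman, S.~Lasota, R.~Mayr, and P.~Totzke,
``Simulation problems over one-counter nets,''
\emph{Log. Methods Comput. Sci.}, vol.~12, no.~1:6, 2016.

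\bibitem{JKM00}
P.~Jan\v{c}ar, A.~Ku\v{c}era, and F.~Moller,
``Simulation and bisimulation over one-counter processes,''
in \emph{Proc. STACS}, LNCS 1770, 2000.

\bibitem{JMS99}
P.~Jan\v{c}ar, F.~Moller, and Z.~Sawa,
``Simulation problems for one-counter machines,'' in \emph{Proc. SOFSEM}, 1999.

\bibitem{JOS23}
P.~Jan\v{c}ar, P.~Osi\v{c}ka, and Z.~Sawa,
``Countdown games, and simulation on (succinct) one-counter nets,''
\emph{Log. Methods Comput. Sci.}, vol.~19, no.~1:11, 2023.

\bibitem{Pre29}
M.~Presburger,
``\"Uber die Vollst\"andigkeit eines gewissen Systems der Arithmetik ganzer
Zahlen, in welchem die Addition als einzige Operation hervortritt,''
in \emph{Comptes Rendus du I Congr\`es des Math\'ematiciens des Pays Slaves},
Warsaw, 1929, pp.~92--101.

\end{thebibliography}

\end{document}
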